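\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\sem}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\Mon}{\mathsf{M}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Profinite Lambda-terms and the Arity of Parametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Gool, Melli\`es and Moreau characterized profinite $\lambda$-terms as the
parametric families of \emph{definable} elements of the finite standard models.
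We determine what happens when the definability hypothesis is dropped.
We first show that naturality with respect to partial surjections already
implies parametricity in every finite arity.
We then prove that, at every simple type, the profinite $\lambda$-terms are
exactly the families which preserve the logical relations of countable arity
between finite sets of bounded size. This rests on the fact that a single
ordinary logical relation, with no Kripke structure, captures
$\lambda$-definability at all types.
Finally, we classify the types at which binary parametricity is enough: they are
the uninhabited types and the finitely generated types of Joly.
At every other type, including the type of untyped $\lambda$-terms, the
components of parametric families cannot even be recursively enumerated.
\end{abstract}

\section{Introduction}

This paper gives a characterization of profinite $\lambda$-terms by
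parametricity alone, and determines at each simple type which arity of relations
such a characterization requires.

We work with the simple types built from one base type $o$ and the arrow $\To$.
A set $Q$ interprets them by $\sem{o}{Q}=Q$ and
$\sem{A\To B}{Q}=\sem{A}{Q}\To\sem{B}{Q}$, the set of all functions.
An element of $\sem{A}{Q}$ is \emph{definable} if it is the interpretation
$\sem{M}{Q}$ of a closed $\lambda$-term $M$.
A \emph{relation of arity $I$}, where $I$ is a nonempty set, is a subset
$R\subseteq\prod_{i\in I}Q_i$. It extends to a \emph{logical relation}
$\sem{A}{R}\subseteq\prod_{i\in I}\sem{A}{Q_i}$ by $\sem{o}{R}=R$ and
\[
 \sem{A\To B}{R}=\bigl\{(g_i)_i \bigm| (g_i(x_i))_i\in\sem{B}{R}
 \text{ for all }(x_i)_i\in\sem{A}{R}\bigr\}.
\]
A \emph{family} $\theta$ of type $A$ consists of an element
$\theta_Q\in\sem{A}{Q}$ for each finite set $Q$.
It \emph{preserves} a relation $R$ between finite sets if
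$(\theta_{Q_i})_i\in\sem{A}{R}$. It is \emph{parametric}, in the sense of
Reynolds~\cite{Rey}, if it preserves all binary relations, and \emph{natural} if
it preserves the graphs of all partial surjections.

A \emph{profinite $\lambda$-term}, as introduced by van Gool, Melli\`es and
Moreau~\cite{GMM}, is a natural family of definable elements. These families
form the Stone dual of the Boolean algebra of regular languages of
$\lambda$-terms, and at Church types they are the profinite words.
The parametricity theorem \cite[Theorem~B]{GMM} states that a family
\emph{of definable elements} is a profinite $\lambda$-term if and only if it is
parametric. The definability hypothesis refers back to the syntax, and it is
undecidable by a theorem of Loader~\cite{Loa}. Our purpose is to remove it.

\subsubsection*{Parametricity in all finite arities}

The proof in~\cite{GMM} that naturality implies parametricity picks a
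$\lambda$-term defining a large component of the family. Our first result is
that no such term is needed, and that the conclusion holds in every finite arity.

\begin{thmA}
For an arbitrary family $\theta$ of any simple type, the following are
equivalent: \emph{(i)} $\theta$ is natural; \emph{(ii)} $\theta$ is parametric;
\emph{(iii)} $\theta$ preserves every relation of finite arity between finite
sets.
\end{thmA}

\subsubsection*{From finite to countable arity}

In countable arity, definability becomes a consequence of parametricity.
Throughout, countable sets may be finite.

\begin{thmB}
Let $\theta$ be an arbitrary family of any simple type.
\begin{enumerate}
\item[(i)] $\theta$ is a profinite $\lambda$-term if and only if it preserves
every relation of countable arity between finite sets of bounded cardinality.
\item[(ii)] $\theta$ is the interpretation of a closed $\lambda$-term if and
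only if it preserves every relation of countable arity between finite sets.
\end{enumerate}
\end{thmB}

The proof gives more. On each finite set with at least two elements there is one
relation of countable arity whose invariant elements, at all types, are exactly
the definable ones. The same holds on infinite sets with a larger arity.
It follows that binary parametricity over \emph{all} sets characterizes the
ordinary $\lambda$-terms (Corollary~\ref{cor:allsets}).

\subsubsection*{The types at which binary parametricity suffices}

It remains to decide whether infinite arities are necessary, that is, whether
every parametric family is a profinite $\lambda$-term.
Define the rank of a type by $\rk(o)=0$ and
$\rk(A\To B)=\max(\rk(A)+1,\rk(B))$. Write $o^r\To o$ for
$o\To\cdots\To o\To o$ with $r\geq0$ arguments. A type is \emph{inhabited} if it
has a closed term. We call $A=A_1\To\cdots\To A_n\To o$ \emph{tame} if
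\begin{itemize}
\item $A$ is uninhabited, or
\item $\rk(A)\leq2$, or
\item each $A_i$ is $o$ or has the form $(o^r\To o)\To o$ for some $r\geq0$,
\end{itemize}
and \emph{wild} otherwise. Joly~\cite{Jol01} showed that the inhabited types in
this list are exactly the inhabited types whose closed terms can be generated
from finitely many combinators. Two examples of wild types are the type
\[
 ((o\To o)\To o)\To(o\To o\To o)\To o ,
\]
whose closed terms encode the closed untyped $\lambda$-terms, and the
\emph{monster type}
\[
 \Mon=(((o\To o)\To o)\To o)\To o\To o .
\]
Let $[k]=\{1,\dots,k\}$, and let $\Ext(A)$ be the set of pairs $(k,d)$ such that
$d=\theta_{[k]}$ for some parametric family $\theta$ of type $A$.

\begin{thmC}
For a simple type $A$, the following are equivalent:
\emph{(i)} every parametric family of type $A$ is a profinite $\lambda$-term;
\emph{(ii)} $A$ is tame;
\emph{(iii)} $\Ext(A)$ is recursively enumerable.
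\end{thmC}

Thus the definability hypothesis of \cite[Theorem~B]{GMM} can be deleted
precisely at the tame types. By Theorem~A, the countable arity in Theorem~B(i)
is optimal at every wild type. Condition (iii) shows that enlarging the syntax
does not help either: at a wild type, no uniformly computable sequence of
parametric families is dense among all parametric families, for the product
topology.

\subsubsection*{Related works}

The theory of profinite $\lambda$-terms and of the dual regular languages has
been developed further in \cite{MN,Mor,MM}. At rank at most $2$, the
definability of parametric families is in essence Reiterman's description of
implicit operations~\cite{Rei}. For words it was observed by the authors
of~\cite{GMM}, and Moreau~\cite{Mor} uses a parametricity argument to identify
profinite trees with profinite $\lambda$-terms. We claim no novelty for this
case of Theorem~C.

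The problem of describing definability by logical relations goes back to
Plotkin~\cite{Plo73,Plo80}. Over an infinite ground set, he solved it with
ordinary relations up to rank $2$, and with Kripke relations at all types.
Statman~\cite{Sta} gave a characterization in which the model is extended by
indeterminates. Jung and Tiuryn~\cite{JT} treated all Henkin models by means of
Kripke relations of varying arity, and Atkey~\cite{Atk} used Kripke
parametricity to describe the type of untyped $\lambda$-terms.
From~\cite{JT} we take the idea of a relation whose coordinates are valuations
and whose tuples are the meanings of open terms. What is new, to our knowledge,
is that a cardinality argument makes the Kripke structure unnecessary.

Joly~\cite{Jol03} sharpened Loader's theorem by encoding register machines into
the definability problem at the type $\Mon$. The link between finite generation
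and the decidability of definability at a fixed type is also his.
Our \S\ref{sec:machines} follows his choice of type and of machines, and
represents counters by fresh names, as is common for automata on data
words~\cite{DL}. The additional point that we need is that a rejecting
computation excludes all parametric families, and not only all $\lambda$-terms.

\subsubsection*{Overview of the paper}

Theorem~A is proved in \S\ref{sec:finite} and Theorem~B in
\S\ref{sec:countable}. The tame types are treated in \S\ref{sec:tame}.
We encode counter machines at the monster type in \S\ref{sec:machines}, and
carry the encoding to every wild type in \S\ref{sec:wild}, which completes the
proof of Theorem~C. We conclude in \S\ref{sec:conclusion}.

\section{Partial surjections and relations of finite arity}\label{sec:finite}

In this section we prove Theorem~A, by representing any relation through partial
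surjections out of a single set. Sets are not assumed finite unless we say so.

A \emph{valuation} $\rho$ in $Q$ sends each variable $x:B$ under consideration
to an element of $\sem{B}{Q}$, and $\sem{t}{\rho}$ denotes the resulting value
of a term $t$. The \emph{fundamental lemma of logical relations} holds in any
arity, by induction on terms: if $(\rho_i(x))_i\in\sem{B}{R}$ for each free
variable $x:B$ of $t:A$, then $(\sem{t}{\rho_i})_i\in\sem{A}{R}$.
We freely regard an element of $\sem{A_1\To\cdots\To A_n\To o}{Q}$ as a function
of $n$ arguments. The next lemma is standard, see~\cite{Fri,GMM}.

\begin{lemma}\label{lem:psurj}
If $f$ is a partial surjection from $Q$ to $Q'$, then $\sem{A}{f}$ is a partial
surjection for every type $A$.
\end{lemma}

\begin{proof}
If $Q$ is empty, then $f$ and all the $\sem{A}{f}$ are identities. Otherwise all
the sets $\sem{B}{Q}$ are nonempty, and we argue by induction on the type.
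Suppose that $g$ is related to $h$ at type $A\To B$. Every $a'\in\sem{A}{Q'}$ is
the image of some $a$, and $h(a')$ must be the image of $g(a)$. So $g$
determines $h$. Conversely, given $h$, let $g(a)$ be a preimage of $h(a')$ when
$a$ has image $a'$, and be arbitrary when $a$ has no image. Then $g$ is related
to $h$.
\end{proof}

A partial surjection from $Q$ to $Q'$ exists whenever $|Q'|\leq|Q|$. By
Lemma~\ref{lem:psurj} and the fundamental lemma, every natural family therefore
satisfies
\begin{equation}\label{eq:down}
 \theta_Q=\sem{M}{Q}\ \text{ and }\ |Q'|\leq|Q|
 \quad\Longrightarrow\quad \theta_{Q'}=\sem{M}{Q'} .
\end{equation}

Now let $R\subseteq\prod_{i\in I}Q_i$ with $|I|\geq2$. A \emph{partial tuple} is
an element of $\prod_{i\in J}Q_i$ for some $J\subseteq I$, and it is
\emph{total} if $J=I$. Let
\[
 X_R=R\ \cup\ \{\text{partial tuples which are not total}\}.
\]
Let $\pi_i$ be the partial function from $X_R$ to $Q_i$ which returns the $i$-th
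entry when there is one. It is surjective, because a tuple defined only at $i$
is not total. We say that $G\in\sem{A}{X_R}$ \emph{lifts}
$(F_i)_i\in\prod_i\sem{A}{Q_i}$ if $(G,F_i)\in\sem{A}{\pi_i}$ for all $i\in I$.

\begin{prop}\label{prop:lift}
For every type $A$, a tuple $(F_i)_i$ belongs to $\sem{A}{R}$ if and only if it
has a lift.
\end{prop}

\begin{proof}
We use induction on $A=A_1\To\cdots\To A_n\To o$. The argument includes the case
$n=0$.

Suppose that $G$ lifts $(F_i)_i$, and let $(a^j_i)_i\in\sem{A_j}{R}$ for
$1\leq j\leq n$. By induction these tuples have lifts $g^j$. For every $i$, the
partial tuple $G(g^1,\dots,g^n)$ is then defined at $i$, with entry
$F_i(a^1_i,\dots,a^n_i)$. It is a total element of $X_R$, so it belongs to $R$.
Hence $(F_i)_i\in\sem{A}{R}$.

Conversely, let $(F_i)_i\in\sem{A}{R}$. Given $g^j\in\sem{A_j}{X_R}$ for
$1\leq j\leq n$, let $J$ be the set of those $i$ for which every $g^j$ is in the
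domain of the partial function $\sem{A_j}{\pi_i}$. For $i\in J$, call the images
$a^j_i$, and put
\[
 G(g^1,\dots,g^n)=\bigl(F_i(a^1_i,\dots,a^n_i)\bigr)_{i\in J}.
\]
If $J\neq I$, this tuple is in $X_R$. If $J=I$, then $g^j$ lifts $(a^j_i)_i$,
which is thus in $\sem{A_j}{R}$ by induction, so the displayed tuple is in $R$.
Therefore $G$ is an element of $\sem{A}{X_R}$. It lifts $(F_i)_i$ by
construction.
\end{proof}

\begin{thmA}
For an arbitrary family $\theta$ of any simple type, the following are
equivalent: \emph{(i)} $\theta$ is natural; \emph{(ii)} $\theta$ is parametric;
\emph{(iii)} $\theta$ preserves every relation of finite arity between finite
sets.
\end{thmA}

\begin{proof}
Only (i)$\Rightarrow$(iii) needs a proof. Let $R\subseteq\prod_{i\in I}Q_i$ with
$I$ and the $Q_i$ finite. Adding a coordinate which carries a one-element set
does not affect the logical relation, so we may assume $|I|\geq2$. The set $X_R$
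is finite, and by naturality $\theta_{X_R}$ lifts $(\theta_{Q_i})_i$.
Proposition~\ref{prop:lift} shows that $\theta$ preserves $R$.
\end{proof}

\section{Definability and relations of countable arity}\label{sec:countable}

We now construct a relation $R$ for which $\sem{A}{R}$ consists, at every type,
of the meanings of the open terms. The difficulty is to show that a tuple of
functions which sends terms to terms is itself a term. The following lemma says
that its value at a fresh variable determines its value at another variable.

\begin{lemma}\label{lem:fresh}
Let $I$ be a set of valuations in $Q$, and let
$g_\rho\in\sem{B_1\To\cdots\To B_r\To C}{Q}$ for $\rho\in I$.
Let $\vec x$ and $\vec y$ be lists of variables of types $B_1,\dots,B_r$, and
let $s,t$ be terms such that
\[
 g_\rho(\rho\vec x)=\sem{s}{\rho}
 \quad\text{and}\quad
 g_\rho(\rho\vec y)=\sem{t}{\rho}
 \qquad\text{for all }\rho\in I .
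\]
Assume that
\begin{enumerate}
\item[(a)] the variables $\vec x$ are distinct, and none of them is in $\vec y$
or free in $t$;
\item[(b)] for each $\rho\in I$, some $\sigma\in I$ agrees with
$\rho[\vec x:=\rho\vec y]$ on $\vec x$, on $\vec y$, and on the free variables
of $s$ and $t$.
\end{enumerate}
Then $g_\rho(\rho\vec y)=\sem{\lambda\vec x.s}{\rho}(\rho\vec y)$ for all
$\rho\in I$.
\end{lemma}

\begin{proof}
Take $\sigma$ as in (b). By (a), we have $\sigma\vec x=\rho\vec y=\sigma\vec y$,
and $\sigma$ agrees with $\rho$ on the free variables of $t$. Hence
\[
 g_\rho(\rho\vec y)=\sem{t}{\rho}=\sem{t}{\sigma}=g_\sigma(\sigma\vec y)
 =g_\sigma(\sigma\vec x)=\sem{s}{\sigma}=\sem{s}{\rho[\vec x:=\rho\vec y]} .
 \qedhere
\]
\end{proof}

We also need a well-known fact on inhabitation.

\begin{lemma}\label{lem:inhab}
If $A=A_1\To\cdots\To A_n\To o$ is uninhabited, then every $A_i$ is inhabited,
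and $\sem{A}{\emptyset}$ is empty.
\end{lemma}

\begin{proof}
If some $A_i$ were uninhabited, then by induction its argument types would have
closed terms $\vec N$, and $\lambda\vec a.\,a_i\vec N$ would inhabit $A$. So
every $A_i$ is inhabited. The sets $\sem{A_i}{\emptyset}$ are then nonempty, and
their product has no map to $\emptyset$.
\end{proof}

\begin{prop}\label{prop:generic}
Let $(Q_k)_{k\in K}$ be a nonempty collection of sets, each with at least two
elements. There are a set $I$, a map $\kappa:I\to K$ and a relation
$R\subseteq\prod_{i\in I}Q_{\kappa(i)}$ such that, for every type $A$ and all
elements $d_k\in\sem{A}{Q_k}$,
\[
 (d_{\kappa(i)})_{i\in I}\in\sem{A}{R}
 \iff
 \text{some closed term $M$ has $\sem{M}{Q_k}=d_k$ for all $k\in K$.}
\]
If $K$ is countable and every $Q_k$ is finite, then $I$ can be taken countable.
\end{prop}

\begin{proof}
\emph{Variables and valuations.}
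For each type $B$ we choose a set $V_B$ of variables of type $B$ and an infinite
subset $W_B$ with $|W_B|<|V_B|$. For each $k$ we choose a set $I_k$ of
valuations of all these variables in $Q_k$, such that:
\begin{enumerate}
\item[(S)] every $\rho\in I_k$ maps $W_B$ onto $\sem{B}{Q_k}$, for every $B$;
\item[(D)] on any finite set of variables, every valuation in $Q_k$ agrees with
some member of $I_k$.
\end{enumerate}
In general, it suffices to take $W_B$ at least as large as all the
$\sem{B}{Q_k}$, and to let $I_k$ consist of all the valuations satisfying (S).

When the $Q_k$ are finite, we can make each $I_k$ countable. Let $V_B$ be a copy
of the Cantor space, and $W_B$ a countable dense subset. For each $B$ and $k$,
fix a continuous surjection from $V_B$ to the finite discrete space
$\sem{B}{Q_k}$. Let $I_k$ consist of the valuations which are continuous
surjections at every type, and which equal the fixed one at all but finitely
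many types. This set is countable, since the Cantor space has countably many
clopen subsets. Property (S) holds because $W_B$ is dense. For (D), surround the
finitely many given points of $V_B$ by disjoint clopen sets which do not cover
$V_B$, give these sets the prescribed values, and map the remainder continuously
onto $\sem{B}{Q_k}$.

\smallskip
\emph{The relation.}
Let $I$ be the disjoint union of the $I_k$, with $\kappa$ equal to $k$ on $I_k$.
Put
\[
 D_B=\bigl\{(\sem{t}{\rho})_{\rho\in I}\bigm| t\text{ a term of type $B$ in the
 chosen variables}\bigr\},
 \qquad R=D_o .
\]
We show by induction that $\sem{B}{R}=D_B$ for every type $B$. Assume this for
$B$ and $C$. Then $D_{B\To C}\subseteq\sem{B\To C}{R}$, because terms are closed
under application.

Conversely, let $(g_\rho)_\rho\in\sem{B\To C}{R}$. For each $y\in V_B$ the tuple
$(\rho y)_\rho$ is in $D_B$, so there is a term $t_y$ with
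$g_\rho(\rho y)=\sem{t_y}{\rho}$ for all $\rho\in I$. The variables which are in
$W_B$, or free in some $t_y$ with $y\in W_B$, form a set of cardinality $|W_B|$.
Pick $x\in V_B$ outside this set. For every $y\in W_B$, Lemma~\ref{lem:fresh}
applies to each $I_k$ by (D), and gives
\[
 g_\rho(\rho y)=\sem{\lambda x.t_x}{\rho}(\rho y)\qquad\text{for all }\rho\in I .
\]
By (S), the elements $\rho y$ with $y\in W_B$ exhaust the domain of $g_\rho$.
Hence $g_\rho=\sem{\lambda x.t_x}{\rho}$ for all $\rho\in I$, which completes
the induction.

\smallskip
\emph{Closing the term.}
The implication from right to left in the statement is the fundamental lemma.
For the other one, suppose $(d_{\kappa(\rho)})_\rho\in\sem{A}{R}=D_A$. There is
a term $t$ with $\sem{t}{\rho}=d_k$ for all $k$ and all $\rho\in I_k$. By (D),
this holds for every valuation $\rho$ in $Q_k$. Take a variable $u:o$, and
replace each free variable of $t$ by the constant function $\lambda\vec z.u$ of
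the same type. The resulting term $t'$ has no free variable other than $u$, and
\[
 \sem{t'}{[u:=q]}=d_k\qquad\text{for all $k\in K$ and $q\in Q_k$.}
\]
Suppose that $A$ is uninhabited. By Lemma~\ref{lem:inhab}, there are closed
terms $\vec N$ such that $t'\vec N$ has type $o$. Its normal form can only be
$u$. Then $d_k(\sem{\vec N}{Q_k})=q$ for every $q\in Q_k$, which contradicts
$|Q_k|\geq2$. So $A$ has a closed term $E$, and the closed term
$M=\lambda\vec a.\,t'[E\vec a/u]\,\vec a$, where $E\vec a$ has type $o$, defines
every $d_k$.
\end{proof}

\begin{thmB}
Let $\theta$ be an arbitrary family of any simple type.
\begin{enumerate}
\item[(i)] $\theta$ is a profinite $\lambda$-term if and only if it preserves
every relation of countable arity between finite sets of bounded cardinality.
\item[(ii)] $\theta$ is the interpretation of a closed $\lambda$-term if and
only if it preserves every relation of countable arity between finite sets.
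\end{enumerate}
\end{thmB}

\begin{proof}
(i) Let $\theta$ be a profinite $\lambda$-term, and let $R\subseteq\prod_iQ_i$
with $|Q_i|\leq k$ for all $i$. Choose $M$ with $\theta_{[k]}=\sem{M}{[k]}$.
By~\eqref{eq:down}, $M$ defines every $\theta_{Q_i}$, so $\theta$ preserves $R$
by the fundamental lemma.
Conversely, a family which preserves these relations is natural.
Proposition~\ref{prop:generic}, applied to the single set $[k]$, shows that
$\theta_{[k]}$ is definable for each $k\geq2$. By~\eqref{eq:down}, all the
components of $\theta$ are definable.

(ii) One direction is the fundamental lemma. For the other, apply
Proposition~\ref{prop:generic} to the collection $([k])_{k\geq2}$. It gives one
term which defines all the $\theta_{[k]}$ with $k\geq2$, and hence all the
components of $\theta$ by~\eqref{eq:down}.
\end{proof}

If a family is also given on infinite sets, then Proposition~\ref{prop:lift}
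reduces every arity to the binary case.

\begin{cor}\label{cor:allsets}
Suppose that $\theta_Q\in\sem{A}{Q}$ is given for every set $Q$, and that
$\theta$ preserves all binary relations, or only all partial surjections. Then
there is a closed term $M$ with $\theta_Q=\sem{M}{Q}$ for every set $Q$.
\end{cor}

\begin{proof}
As in the proof of Theorem~A, $\theta$ preserves relations of every arity. By
Proposition~\ref{prop:generic}, $\theta_Q$ is definable whenever $|Q|\geq2$.
Suppose that each closed term $M$ of type $A$ fails to define $\theta$ at some
set $Q_M$. Take an infinite set $Q$ at least as large as all the $Q_M$, and a
term $M$ defining $\theta_Q$. The implication~\eqref{eq:down} holds for
arbitrary sets, so $M$ defines $\theta_{Q_M}$, a contradiction.
\end{proof}

\section{Parametric families at tame types}\label{sec:tame}

At a tame type, finitely many variables suffice for the construction of
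\S\ref{sec:countable}. The resulting relation has finite arity, so Theorem~A
applies to it.

\begin{prop}\label{prop:tame}
Every parametric family of a tame type is a profinite $\lambda$-term.
\end{prop}

\begin{proof}
Let $\theta$ be a parametric family of tame type $A=A_1\To\cdots\To A_n\To o$.
Since $\theta_\emptyset$ exists, $A$ has a closed term $E$ by
Lemma~\ref{lem:inhab}. By~\eqref{eq:down}, it is enough to show that $\theta_Q$
is definable for each nonempty finite set $Q$. Fix variables $a_i:A_i$.

In each of the two cases below we choose a finite set $V$ of further variables
of type $o$, and a nonempty set $I$ of valuations of $\vec a$ and $V$ in $Q$.
We let
\[
 R=\bigl\{(\sem{t}{\rho})_{\rho\in I}\bigm|
 t:o\text{ has its free variables among $\vec a$ and $V$}\bigr\},
\]
and we check that
\begin{equation}\label{eq:gens}
 (\rho a_i)_{\rho\in I}\in\sem{A_i}{R}\qquad\text{for }1\leq i\leq n .
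\end{equation}
As $I$ is finite, $\theta$ preserves $R$ by Theorem~A. So \eqref{eq:gens} yields
a term $t$ such that
\begin{equation}\label{eq:value}
 \theta_Q(\rho\vec a)=\sem{t}{\rho}\qquad\text{for all }\rho\in I .
\end{equation}

\emph{First case: $\rk(A)\leq2$.}
Let $V$ be empty, and let $I$ consist of all valuations. Each $A_i$ has the form
$o^r\To o$, so \eqref{eq:gens} only says that terms are closed under application
of $a_i$. By~\eqref{eq:value}, the term $\lambda\vec a.t$ defines $\theta_Q$.

\emph{Second case: each $A_i$ is $o$ or has the form $(o^r\To o)\To o$.}
Let $m$ bound the numbers $r$ which occur. Choose $W\subseteq V$ with
\[
 |W|=|Q|+2m+2,\qquad |V|=|W|+|W|^m+m ,
\]
and let $I$ consist of the valuations which map $W$ onto $Q$. We use two
observations.
\begin{enumerate}
\item[(1)] Every valuation agrees with some member of $I$ on $\vec a$ and on any
$2m+2$ prescribed variables of $V$. Indeed, at least $|Q|$ variables of $W$
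remain unconstrained.
\item[(2)] An $\eta$-long normal term of type $o$, whose free variables are
among $\vec a$ or of type $o$, has at most one free variable outside $\vec a$.
Indeed, it is either a variable or of the form $a_i(\lambda\vec z.t')$, where
$t'$ is a smaller term of the same kind.
\end{enumerate}
Condition~\eqref{eq:gens} is clear when $A_i=o$. Let $A_i=(o^r\To o)\To o$ and
$(g_\rho)_\rho\in\sem{o^r\To o}{R}$. For each $\vec y\in V^r$, choose an
$\eta$-long normal term $t_{\vec y}$ with
$g_\rho(\rho\vec y)=\sem{t_{\vec y}}{\rho}$ for all $\rho\in I$. By (2), at most
$|W|^m$ variables of $V$ are free in the terms $t_{\vec y}$ with
$\vec y\in W^r$. So there is a list $\vec x$ of $r$ distinct variables of
$V\setminus W$ which avoids them.

For $\vec y\in W^r$, at most $2r+2$ variables of $V$ occur freely in $\vec x$,
$\vec y$, $t_{\vec x}$ and $t_{\vec y}$. By (1), Lemma~\ref{lem:fresh} applies.
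Since each $\rho\in I$ maps $W^r$ onto $Q^r$, we obtain
$g_\rho=\sem{\lambda\vec x.t_{\vec x}}{\rho}$ for all $\rho\in I$. The tuple
$((\rho a_i)(g_\rho))_\rho$ is therefore the meaning of
$a_i(\lambda\vec x.t_{\vec x})$, and lies in $R$. This proves~\eqref{eq:gens}.

By (2), we may assume that the term $t$ in~\eqref{eq:value} has at most one free
variable $u\in V$. By (1), the equality~\eqref{eq:value} then holds for all
valuations. Hence $\lambda\vec a.\,t[E\vec a/u]$ defines $\theta_Q$.
\end{proof}

\section{Parametric families and counter machines}\label{sec:machines}

We turn to the negative part of Theorem~C. Put $T_0=o$ and $T_{k+1}=T_k\To o$,
so that $\Mon=T_3\To o\To o$. To each counter machine we attach a condition on
families of type $\Mon$. A $\lambda$-term meets the condition if the machine
accepts, and no parametric family meets it if the machine rejects.

A \emph{machine} has two counters and a finite set $P$ of states, with an
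initial state $p_0$ and two distinct halting states $\op{acc}$ and $\op{rej}$.
Every non-halting state carries one of the following instructions, where
$i\in\{1,2\}$:
\begin{itemize}
\item $\op{inc}(i,p')$: increment counter $i$ and go to $p'$;
\item $\op{test}(i,p',p'')$: if counter $i$ is zero, go to $p'$ (a \emph{zero
step}); otherwise decrement it and go to $p''$.
\end{itemize}
The run starts in $p_0$ with both counters zero. We write $p_t$ for the state
and $c_i(t)$ for the value of counter $i$ at time $t$. Step $t$ leads from time
$t$ to time $t+1$. The machine \emph{accepts} if the run reaches $\op{acc}$, and
\emph{rejects} if it reaches $\op{rej}$. We use the following classical fact,
which combines Minsky's simulation of Turing machines~\cite{Min} with the
existence of recursively inseparable recursively enumerable sets~\cite{Rog}.

\begin{prop}\label{prop:insep}
No decidable set of machines contains all the accepting machines and none of the
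rejecting ones.
\end{prop}

Fix a machine, and let $Q$ be the powerset of $P\times\{0,1,2\}$. Informally,
the pair $(p,\tau)$ describes an observer who knows the state $p$ and watches
one unit of counter $\tau$, or nothing if $\tau=0$. Define three functions from
$Q$ to $Q$ by
\begin{align*}
 \op{keep}(z)&=\{(p,\tau)\mid p\text{ carries some }\op{test}(i,p',p'')
   \text{ and }(p'',\tau)\in z\},\\
 \op{drop}(z)&=\{(p,i)\mid p\text{ carries some }\op{test}(i,p',p'')
   \text{ and }(p'',0)\in z\},\\
 \op{fail}(z)&=\emptyset .
\end{align*}
Define $\Phi\in\sem{T_3}{Q}$ as follows. For $H:(Q\To Q)\to Q$, a pair
$(p,\tau)$ belongs to $\Phi(H)$ exactly when one of the following holds:
\begin{itemize}
\item $p=\op{acc}$;
\item $p$ carries $\op{inc}(i,p')$, we have $(p',\tau)\in H(\op{keep})$, and if
$\tau=0$ then also $(p',i)\in H(\op{drop})$;
\item $p$ carries $\op{test}(i,p',p'')$, we have $\tau\neq i$, and
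$(p',\tau)\in H(\op{fail})$.
\end{itemize}

\begin{lemma}\label{lem:accept}
If the machine accepts, there is a closed term $N$ of type $\Mon$ such that
$(p_0,0)\in\sem{N}{Q}(\Phi,z)$ for every $z\in Q$.
\end{lemma}

\begin{proof}
Let $p_L=\op{acc}$. Match each decrement step $t$ with the latest increment step
$k(t)<t$ of the same counter which is not yet matched. Let $U^i_t$ be the set of
increment steps of counter $i$ which have been performed but not yet matched at
time $t$, so that $|U^i_t|=c_i(t)$. With variables $\varphi:T_3$, $w:o$ and
$f_0,\dots,f_L:T_1$, put $u_L=\varphi(\lambda f_L.w)$ and, for $t<L$,
\[
 u_t=\begin{cases}
  f_{k(t)}\,u_{t+1}&\text{if step $t$ is a decrement,}\\
  \varphi(\lambda f_t.u_{t+1})&\text{otherwise.}
 \end{cases}
\]
Then $N=\lambda\varphi\,w.\,u_0$ is closed.

Consider valuations $\rho$ with $\rho\varphi=\Phi$. Say that $(\rho,0)$ is
\emph{admissible at $t$} if $\rho f_k=\op{keep}$ for all
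$k\in U^1_t\cup U^2_t$. For $i\in\{1,2\}$, say that $(\rho,i)$ is admissible at
$t$ if $\rho f_k=\op{drop}$ for one \emph{watched} index $k\in U^i_t$, and
$\rho f_l=\op{keep}$ for all other $l\in U^1_t\cup U^2_t$. We show by downward
induction on $t$ that $(p_t,\tau)\in\sem{u_t}{\rho}$ whenever $(\rho,\tau)$ is
admissible at $t$. For $t=L$ this is the first clause defining $\Phi$. Let
$t<L$, and let $i$ be the counter concerned by step $t$.

If the step is an increment, then $(\rho[f_t:=\op{keep}],\tau)$ is admissible at
$t+1$. When $\tau=0$, so is $(\rho[f_t:=\op{drop}],i)$. The second clause
defining $\Phi$ applies.

If it is a zero step, then $U^i_t$ is empty, so $\tau\neq i$. Moreover
$(\rho[f_t:=\op{fail}],\tau)$ is admissible at $t+1$. The third clause applies.

If it is a decrement and $k(t)$ is watched, then $\tau=i$,
$\rho f_{k(t)}=\op{drop}$, and $(\rho,0)$ is admissible at $t+1$. If $k(t)$ is
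not watched, then $\rho f_{k(t)}=\op{keep}$, and $(\rho,\tau)$ is admissible at
$t+1$. The definitions of $\op{drop}$ and $\op{keep}$ give the claim in both
cases.

Every pair $(\rho,0)$ is admissible at time $0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:reject}
If the machine rejects, then $(p_0,0)\notin\theta_Q(\Phi,\emptyset)$ for every
parametric family $\theta$ of type $\Mon$.
\end{lemma}

\begin{proof}
Let $p_L=\op{rej}$ and $J=\{0,\dots,L\}$. A \emph{marking} is a pair $(t,\mu)$,
with $t\in J$ and $\mu:J\to\{0,1,2\}$, such that
\[
 \mu(j)=0\ \text{ for } j\geq t,
 \qquad |\mu^{-1}(i)|=c_i(t)\ \text{ for } i=1,2 .
\]
Say that a tuple $(z_j)_j\in Q^J$ \emph{contains} the marking $(t,\mu)$ if
$(p_t,\mu(j))\in z_j$ for all $j\in J$. Let $R\subseteq Q^J$ be the set of
tuples which contain no marking. The constant tuple $\emptyset$ is in $R$, so
the constant tuple $\op{fail}$ is in $\sem{T_1}{R}$.

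For $k\in J$, let $\ell^k_k=\op{drop}$ and $\ell^k_j=\op{keep}$ for $j\neq k$.
We claim that $(\ell^k_j)_j\in\sem{T_1}{R}$. Suppose that $(\ell^k_j(z_j))_j$
contains a marking $(t,\mu)$. Coordinate $k$ shows that $p_t$ carries an
instruction $\op{test}(i,p',p'')$ with $\mu(k)=i$. Hence $t<L$ and $c_i(t)>0$,
so step $t$ is a decrement and $p_{t+1}=p''$. Then $(t+1,\mu[k:=0])$ is a
marking, and $(z_j)_j$ contains it. So $(z_j)_j\notin R$, which proves the
claim.

Next we show that the constant tuple $\Phi$ is in $\sem{T_3}{R}$. Let
$(H_j)_j\in\sem{T_2}{R}$, and suppose that $(\Phi(H_j))_j$ contains a marking
$(t,\mu)$. The run never visits $\op{acc}$, and no value of $\Phi$ contains a
pair with state $\op{rej}$. So $t<L$, and there are two cases.
\begin{itemize}
\item If $p_t$ carries $\op{inc}(i,p')$, then $(t+1,\mu[t:=i])$ is a marking,
since $\mu(t)=0$. By the second clause defining $\Phi$, it is contained in
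$(H_j(\ell^t_j))_j$.
\item If $p_t$ carries $\op{test}(i,p',p'')$, then $\mu(j)\neq i$ for all $j$ by
the third clause. Hence $c_i(t)=0$ and $p_{t+1}=p'$. So $(t+1,\mu)$ is a
marking, and it is contained in $(H_j(\op{fail}))_j$.
\end{itemize}
Both of these tuples belong to $R$, because $(H_j)_j\in\sem{T_2}{R}$. This is a
contradiction.

By Theorem~A, $\theta$ preserves $R$. So the constant tuple
$\theta_Q(\Phi,\emptyset)$ is in $R$. In particular it does not contain the
marking with $t=0$ and $\mu=0$, which is the assertion.
\end{proof}

\section{From the monster type to all wild types}\label{sec:wild}

In this section we transport Lemmas~\ref{lem:accept} and~\ref{lem:reject} to an
arbitrary wild type, and deduce Theorem~C.

Write $B\lhd B'$ if there are terms $\op{in}[d]:B\To B'$ and
$\op{out}[d]:B'\To B$, with no free variable other than $d:o$, such that
$\op{out}[d]\,(\op{in}[d']\,v)=_{\beta\eta}v$ for distinct variables $d,d',v$.

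\begin{lemma}\label{lem:retract}
Let $B=B_1\To\cdots\To B_p\To o$ and $B'=B'_1\To\cdots\To B'_q\To o$, with
$p\geq0$. If $\iota:[p]\to[q]$ is injective and $B_j\lhd B'_{\iota(j)}$ for all
$j$, then $B\lhd B'$. In particular, $T_k\lhd B'$ whenever $\rk(B')\geq k$.
\end{lemma}

\begin{proof}
Let $\op{in}_j$ and $\op{out}_j$ witness $B_j\lhd B'_{\iota(j)}$. Put
\begin{align*}
 \op{in}[d]&=\lambda F\,\vec y.\ F\,(\op{out}_1[d]\,y_{\iota(1)})\cdots
   (\op{out}_p[d]\,y_{\iota(p)}),\\
 \op{out}[d]&=\lambda G\,\vec w.\ G\,N_1\cdots N_q ,
\end{align*}
where $N_{\iota(j)}=\op{in}_j[d]\,w_j$, and the other $N_l$ are the constant
functions $\lambda\vec z.d$. Then $\op{out}[d]\,(\op{in}[d']\,F)$ is convertible
to $\lambda\vec w.F\vec w$, and so to $F$. The last assertion follows by
induction on $k$, using $p=0$ and $p=1$.
\end{proof}

Below we always use the terms built in this proof. Note that every value of
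$\op{in}[d]\,F$, applied to all its arguments, is a value of $F$.

\begin{prop}\label{prop:transfer}
Let $A=A_1\To\cdots\To A_n\To o$ be wild. From a finite set $Q$ and elements
$\Phi\in\sem{T_3}{Q}$ and $c\in Q$, one can compute a finite set $X$, a map
$\varepsilon:X\to Q$ and a tuple $\alpha\in\prod_l\sem{A_l}{X}$, in such a way
that the following hold.
\begin{enumerate}
\item[(a)] For each closed term $N:\Mon$ there is a closed term $N':A$ such
that, for all $Q,\Phi,c$, we have
$\varepsilon(\sem{N'}{X}(\alpha))=\sem{N}{Q}(\Phi,z)$ for some $z\in Q$.
\item[(b)] For each parametric family $\theta$ of type $A$, the formula
$\theta^\flat_Q(\Phi,c)=\varepsilon(\theta_X(\alpha))$ defines a parametric
family of type $\Mon$.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that one of the following cases occurs:
\begin{enumerate}
\item[(1)] $T_3\lhd A_i$ for some $i$;
\item[(2)] $T_2\lhd A_i$ and $(o\To o\To o)\lhd A_j$ for some $i\neq j$;
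\item[(3)] $(T_1\To o\To o)\lhd A_i$ for some $i$.
\end{enumerate}
If $\rk(A)\geq4$, then Lemma~\ref{lem:retract} gives (1). Otherwise $\rk(A)=3$,
so some $A_i$ has rank $2$ and none has a larger rank. A type of rank at most
$2$ with at most one argument is $o$ or has the form $(o^r\To o)\To o$. As $A$
is wild, some $A_j$ therefore has at least two arguments.
Lemma~\ref{lem:retract} gives (2) if $i\neq j$, and (3) if $i=j$. We fix one
case which occurs.

\smallskip
\emph{Construction.}
Let $X$ be the disjoint union of $Q$ and $Q\To Q$. Let $\varepsilon$ be the
identity on $Q$, and constant with value $c$ on $Q\To Q$. For $u,x\in X$,
$h\in\sem{T_1}{X}$ and $H\in\sem{T_2}{X}$, define
\begin{align*}
 \op{lam}(h)&=\Phi\bigl(f\mapsto\varepsilon(h(f))\bigr),
   \quad\text{where $f$ ranges over $Q\To Q$},\\
 \op{app}(u)(x)&=\begin{cases}
   c&\text{if }u\in Q,\\ u(\varepsilon(x))&\text{if }u\in Q\To Q,\end{cases}\\
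 \op{mix}(h)(u)&=\begin{cases}
   \op{lam}(h)&\text{if }u\in Q,\\
   \op{app}(u)(h(c))&\text{if }u\in Q\To Q,\end{cases}\\
 \Phi^\sharp(H)&=\op{lam}\bigl(u\mapsto H(\op{app}(u))\bigr).
\end{align*}
Interpreting the terms $\op{in}$ over $X$, we put
$\alpha_i=\op{in}[c](\Phi^\sharp)$ in case (1),
$\alpha_i=\op{in}[c](\op{lam})$ and $\alpha_j=\op{in}[c](\op{app})$ in case (2),
and $\alpha_i=\op{in}[c](\op{mix})$ in case (3). Every other $\alpha_l$ is the
constant function with value $c$. Each $\alpha_l$, applied to all its arguments,
takes its values in $Q\subseteq X$.

\smallskip
\emph{Proof of (a).}
Let $\lambda\vec a.e$ be an $\eta$-long normal closed term of type $A$, with
$e:o$. The head variable of $e$ is one of the $a_l$, so the value $z$ of $e$ at
$\vec a:=\alpha$ lies in $Q$. Write $F_l=\op{out}[e]\,a_l$ for the indices $l$
named in the case at hand. Define a term $\varphi:T_3$ by
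\[
 \varphi=\begin{cases}
  F_i&\text{in case (1),}\\
  \lambda H.\ F_i\,(\lambda u.\,H\,(F_j\,u))&\text{in case (2),}\\
  \lambda H.\ F_i\,\bigl(\lambda u.\,H\,(\lambda x.\,F_i\,(\lambda y.x)\,u)\bigr)\,e
   &\text{in case (3).}
 \end{cases}
\]
At $\vec a:=\alpha$, the value of $\varphi$ is $\Phi^\sharp$. This is immediate
in cases (1) and (2). In case (3), the outer $\op{mix}$ acts as $\op{lam}$
because $z\in Q$. Moreover $\op{lam}$ evaluates its argument only at elements
$u\in Q\To Q$, and for these we have $\op{mix}(y\mapsto x)(u)=\op{app}(u)(x)$.

Put $N'=\lambda\vec a.\,N\varphi\,e$, so that
$\sem{N'}{X}(\alpha)=\sem{N}{X}(\Phi^\sharp,z)$. Let
$\Delta=\{(q,q)\mid q\in Q\}\subseteq X\times Q$. For every $f\in Q\To Q$ we
have $(\op{app}(f),f)\in\sem{T_1}{\Delta}$. So if
$(H,H')\in\sem{T_2}{\Delta}$, then $H(\op{app}(f))=H'(f)\in Q$ for all $f$, and
hence $\Phi^\sharp(H)=\Phi(H')$. Thus
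$(\Phi^\sharp,\Phi)\in\sem{T_3}{\Delta}$. The fundamental lemma gives
$\sem{N}{X}(\Phi^\sharp,z)=\sem{N}{Q}(\Phi,z)$, and $\varepsilon$ fixes this
element.

\smallskip
\emph{Proof of (b).}
Let $R\subseteq Q\times Q'$, $(\Phi,\Phi')\in\sem{T_3}{R}$ and $(c,c')\in R$.
Mark with a prime the data built from $Q',\Phi',c'$. Let $S\subseteq X\times X'$
be the disjoint union of $R$ and $\sem{T_1}{R}$. Elements related by $S$ lie in
corresponding summands, and $(\varepsilon,\varepsilon')$ maps $S$ into $R$.

If $(h,h')\in\sem{T_1}{S}$, then the functions $f\mapsto\varepsilon(h(f))$ and
$f'\mapsto\varepsilon'(h'(f'))$ are related by $\sem{T_2}{R}$. Hence $\op{lam}$
and $\op{lam}'$ are related by the logical relation over $S$. Inspecting each
summand shows the same for $\op{app}$ and $\op{app}'$, and then for $\op{mix}$
and $\op{mix}'$. Each $\alpha_l$ is obtained from these functions and $c$ by a
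fixed $\lambda$-term, so $(\alpha_l,\alpha'_l)\in\sem{A_l}{S}$. As $\theta$ is
parametric, $(\theta_X(\alpha),\theta_{X'}(\alpha'))\in S$. Applying
$\varepsilon$ and $\varepsilon'$ gives a pair in $R$, as required.
\end{proof}

Let $\Def(A)\subseteq\Ext(A)$ be the set of pairs $(k,d)$ such that
$d\in\sem{A}{[k]}$ is definable. It is recursively enumerable, since one can
list the closed terms and evaluate them.

\begin{prop}\label{prop:undec}
If $A$ is wild, then no set $Z$ with $\Def(A)\subseteq Z\subseteq\Ext(A)$ is
decidable.
\end{prop}

\begin{proof}
Given a machine, compute $Q$ and $\Phi$ as in \S\ref{sec:machines}. Then compute
$X,\varepsilon,\alpha$ by Proposition~\ref{prop:transfer} with $c=\emptyset$,
and identify $X$ with some $[k]$. Consider the condition
\[
 (p_0,0)\in\varepsilon(d(\alpha))
 \quad\text{for some $d\in\sem{A}{[k]}$ with $(k,d)\in Z$.}
\]
If the machine accepts, the condition holds with a definable $d$, by
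Lemma~\ref{lem:accept} and Proposition~\ref{prop:transfer}(a). If the machine
rejects, it fails, by Proposition~\ref{prop:transfer}(b) and
Lemma~\ref{lem:reject}. As $\sem{A}{[k]}$ is finite, a decision procedure for
$Z$ would decide the condition, contrary to Proposition~\ref{prop:insep}.
\end{proof}

\begin{lemma}\label{lem:core}
The complement of $\Ext(A)$ is recursively enumerable, uniformly in $A$.
\end{lemma}

\begin{proof}
Call a sequence $(d_0,\dots,d_m)$, with $d_l\in\sem{A}{[l]}$, \emph{coherent} if
$(d_l,d_{l'})\in\sem{A}{R}$ for all $l,l'\leq m$ and all
$R\subseteq[l]\times[l']$. The coherent sequences form a tree whose levels are
finite and computable. A parametric family gives an infinite branch.
Conversely, an infinite branch extends to a parametric family by transport along
bijections $[l]\cong Q$. The choice of bijection is immaterial, because $d_l$ is
invariant under permutations. By K\"onig's lemma, $(k,d)\notin\Ext(A)$ if and
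only if there is some $m\geq k$ such that no coherent sequence
$(d_0,\dots,d_m)$ has $d_k=d$.
\end{proof}

\begin{thmC}
For a simple type $A$, the following are equivalent:
\emph{(i)} every parametric family of type $A$ is a profinite $\lambda$-term;
\emph{(ii)} $A$ is tame;
\emph{(iii)} $\Ext(A)$ is recursively enumerable.
\end{thmC}

\begin{proof}
Proposition~\ref{prop:tame} is the implication (ii)$\Rightarrow$(i). If (i)
holds, then $\Ext(A)=\Def(A)$, which gives (iii). If (iii) holds, then $\Ext(A)$
is decidable by Lemma~\ref{lem:core}, so $A$ is tame by
Proposition~\ref{prop:undec}.
\end{proof}

\begin{remark}
At some types the failure is already visible on two points. Joly~\cite{Jol03}
proved that it is undecidable, given $A$ and $d\in\sem{A}{[2]}$, whether $d$ is
definable. Definability is recursively enumerable, and Lemma~\ref{lem:core} is
uniform in $A$. Hence there are a type $A$ and a parametric family $\theta$ of
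type $A$ for which $\theta_{[2]}$ is not definable.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Over finite sets, ordinary logical relations single out three classes of
families at each simple type. Relations of countable arity give the
$\lambda$-terms. Those of countable arity between sets of bounded size give the
profinite $\lambda$-terms. Relations of finite arity give the parametric
families, for which partial surjections already suffice. The last two classes
coincide exactly at the tame types.

Our proof that they differ at wild types goes through computability, and does
not give a closed formula for a parametric family which is not a profinite
$\lambda$-term. It would be interesting to have one at the type of untyped
$\lambda$-terms. Also, Corollary~\ref{cor:allsets} uses relations between sets
of different infinite cardinalities. It does not settle whether binary relations
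on one fixed infinite set characterize definability at all types.

\end{document}
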